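\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Self-Orthogonal MDS Codes with Almost All Parameters in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-orthogonal $[n,k]_q$ code satisfies $k\le n/2$. For odd $q$, it is an open problem to decide for which $n$ and $k$ such a code can be MDS, and the known constructions place strong restrictions on the length or the field. In this paper, we solve the problem asymptotically. For every odd prime power $q$ and every $n\le q/2$, we prove that self-orthogonal MDS codes exist in all dimensions $k\le n/2-5n^{1/3}$. For $q/2<n\le q$ the same holds with a further loss of $(2n-q)/\log_2q$. Hence all but a fraction $O(1/\log q)$ of the pairs $(n,k)$ with $2k\le n\le q$ occur. We also reach $k=n/2$ on intervals of linear length. If $q\equiv7\pmod8$, self-dual MDS codes exist for every length divisible by $4$ between $(\frac38+o(1))q$ and $(\frac58-o(1))q$. If $q\equiv1\pmod8$, they exist for every even length between $(\frac7{16}+o(1))q$ and $(\frac9{16}-o(1))q$. As an application, we obtain self-dual codes of every admissible length $n\le q/2$ with minimum distance greater than $n/2-5n^{1/3}$.
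\end{abstract}

\section{Introduction}

Let $q$ be a prime power. An $[n,k,d]_q$ \emph{linear code} is a $k$-dimensional subspace $C$ of $\F_q^n$ with minimum Hamming distance $d$. The Singleton bound says that $d\le n-k+1$, and $C$ is \emph{MDS} when equality holds. Write $C^\perp$ for the dual of $C$ under the standard inner product. The code is \emph{self-orthogonal} if $C\subseteq C^\perp$, and \emph{self-dual} if $C=C^\perp$.

Self-orthogonal codes are the input to standard constructions of quantum codes and LCD codes, so one wants them and their duals to have the best possible parameters. Wang, Wei, Fu and Li \cite{WWFL} built many self-orthogonal codes from vectorial dual-bent functions, and showed that in many cases the duals are optimal or almost optimal. Those duals have small minimum distance. It is natural to ask for optimal self-orthogonal codes with arbitrary dual distance. For $n\le q$ the optimal codes are the MDS codes, and the question becomes: for which $n$ and $k\le n/2$ is there a self-orthogonal $[n,k]_q$ MDS code?

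For even $q$, all such pairs with $n\le q$ occur \cite{GG,HL}. For odd $q$, the question has been studied mainly for $k=n/2$. Jin and Xing \cite{JX} reduced the construction of self-dual generalized Reed--Solomon (GRS) codes to a quadratic residue condition on the evaluation points. Later papers met this condition with unions of cosets of subgroups, see for instance \cite{FF,ZF,WZL}. Li and Zhou \cite{LZ} expressed it through Paley graphs and tournaments, and treated lengths $o(q^{1/4})$. Very recently, Huang and Liu \cite{HL} considered general $k$ and obtained nearly complete answers when $n$ divides $q-1$, $q$ or $q+1$.

In this paper, we treat every odd $q$ and every length $n\le q$. Our main result, Theorem \ref{thm:main}, gives a self-orthogonal $[n,k]_q$ MDS code whenever
\begin{equation}\label{eq:delta}
n-2k\ \ge\ \delta(n,q):=10\,n^{1/3}+\frac{2\max\{2n-q,0\}}{\log_2q}.
\end{equation}
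The residue condition is a quadratic system over $\F_2$. We replace it by a nonsingular linear system whose right-hand side is supplied by a random polynomial of low degree. Weil's bound then controls the number of evaluation points. Theorem \ref{thm:near} shows that, for GRS codes, the first term of (\ref{eq:delta}) alone does not suffice when $n$ is close to $q$. By a different argument, based on binary quadratic residue codes, Theorem \ref{thm:sd} gives self-dual MDS codes of all admissible lengths in an interval of linear size when $q\equiv\pm1\pmod8$. We do not determine all lengths of self-dual MDS codes, and that problem remains open.

Section II collects notation and the results we quote. Section III constructs self-orthogonal MDS codes of arbitrary length, and Section IV constructs self-dual MDS codes. Section V compares these results with earlier work. Section VI gives applications, and Section VII concludes. Two longer proofs are deferred to the Appendix.

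\section{Preliminaries}

\subsection{Notations}
The following conventions hold throughout.
\begin{itemize}
\item $q$ is an odd prime power and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$.
\item For $u\in\F_q^*$, the element $\ell(u)\in\F_2$ is defined by $\eta(u)=(-1)^{\ell(u)}$.
\item $A$ is the $q\times q$ matrix with entries $A(a,b)=\ell(a-b)$ for $a\ne b$, and $A(a,a)=0$. It is viewed over $\F_2$ unless stated otherwise. $I$ is the identity matrix, $J$ is the all-one matrix, and $\one$ is the all-one vector.
\item For $a\in S\subseteq\F_q$, put $\Delta_S(a)=\prod_{b\in S\setminus\{a\}}(a-b)$. Thus $\ell(\Delta_S(a))=\sum_{b\in S}A(a,b)$.
\item A pair $(S,g)$ with $S\subseteq\F_q$ and $g\in\F_q[X]$ is \emph{good} if $g(a)\Delta_S(a)$ is a nonzero square for every $a\in S$.
\item An even length $n$ is \emph{admissible} if $(-1)^{n/2}$ is a square in $\F_q$.
\item Binary vectors are identified with their supports, and $wt$ denotes Hamming weight.
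\item A random vector $x\in\F_2^N$ is \emph{$\varepsilon$-biased} if $|\E(-1)^{u\cdot x}|\le\varepsilon$ for all $u\ne0$.
\end{itemize}

\subsection{Some results on linear codes}
For $S\subseteq\F_q$ with $|S|=n$ and $v\in(\F_q^*)^S$, the code
\[
GRS_k(S,v)=\{(v_af(a))_{a\in S}: f\in\F_q[X],\ \deg f<k\}
\]
is an $[n,k]_q$ MDS code. It is self-orthogonal exactly when $(v_a^2)_{a\in S}$ lies in the dual of $GRS_{2k-1}(S,\one)$. This dual is described in \cite[Lemma 2.3]{JX}, which gives the following standard criterion.

\begin{proposition}\label{pr:grs}
Let $1\le k\le n/2$. The code $GRS_k(S,v)$ is self-orthogonal if and only if there is $g\in\F_q[X]$ with $\deg g\le n-2k$ and $v_a^2=g(a)/\Delta_S(a)$ for all $a\in S$.
\end{proposition}

\begin{proposition}[\cite{Pless} and Witt's theorem]\label{pr:witt}
A self-dual code of length $n$ over $\F_q$ exists if and only if $n$ is admissible. In that case every self-orthogonal code of length $n$ is contained in a self-dual code.
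\end{proposition}

\begin{proposition}[\cite{EFIN}]\label{pr:efin}
A binary linear code of length $4t$ and dimension greater than $2t$ contains a word of weight $2t$.
\end{proposition}

For a linear code $\cD\subseteq\F_2^Y$ and $X\subseteq Y$, let $\rho(X)$ be the dimension of the projection of $\cD$ to $X$. Call $X$ \emph{independent} for $\cD$ if $\rho(X)=|X|$. The next statement is a case of the matroid partition theorem.

\begin{proposition}[\cite{Edmonds}]\label{pr:edmonds}
If $|X|\le2\rho(X)$ for all $X\subseteq Y$, then $Y$ is a disjoint union of two independent sets.
\end{proposition}

\subsection{Some results on character sums}

\begin{proposition}[Weil bound, {\cite[Theorem 5.41]{LN}}]\label{pr:weil}
If $f\in\F_q[X]$ is not a constant multiple of a square, then $|\sum_{a\in\F_q}\eta(f(a))|\le(\deg f-1)\sqrt q$.
\end{proposition}

The following identities restate the cyclotomic numbers of order two.

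\begin{proposition}[see \cite{BH}]\label{pr:paley}
View $A$ as an integer $0/1$ matrix. All its row and column sums equal $\frac{q-1}2$. If $q\equiv1\pmod4$, then $A=A^T$ and $A^2=\frac{q-1}2I+\frac{q-5}4A+\frac{q-1}4(J-I-A)$. If $q\equiv3\pmod4$, then $A+A^T=J-I$ and $AA^T=\frac{q+1}4I+\frac{q-3}4J$.
\end{proposition}

\section{Self-orthogonal MDS codes of arbitrary length}

\subsection{Some lemmas}

\begin{lemma}\label{lem:delete}
Let $(S,g)$ be good, and let $n\le|S|$ and $k\ge1$ satisfy $n-2k\ge\deg g+|S|-n$. Then there is a self-orthogonal $[n,k]_q$ GRS code.
\end{lemma}

\begin{proof}
Choose $S'\subseteq S$ with $|S'|=n$, and put $g'=g\prod_{b\in S\setminus S'}(X-b)$. For $a\in S'$ we have $g'(a)\Delta_{S'}(a)=g(a)\Delta_S(a)$. Hence $g'(a)/\Delta_{S'}(a)=v_a^2$ for some $v_a\in\F_q^*$. Since $\deg g'\le n-2k$, Proposition \ref{pr:grs} applies.
\end{proof}

Note that $\Delta_{\F_q}(a)=-1$ for all $a$, so $(\F_q,-1)$ is good. The next lemma is folklore.

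\begin{lemma}\label{lem:diag}
For every square matrix $B$ over $\F_2$, there is a diagonal matrix $D$ such that $B+D$ is invertible.
\end{lemma}

\begin{proof}
Choose the diagonal entries in order, so that each leading principal minor of $B+D$ equals $1$. This is possible because the $i$-th minor is an affine function of $D_{ii}$ whose slope is the $(i-1)$-st minor.
\end{proof}

The following is a variant of the quadratic character construction of small-bias spaces in \cite{AGHP}.

\begin{lemma}\label{lem:bias}
Let $m\ge2$, and let $\alpha$ be uniformly distributed in $\F_{q^m}\setminus\F_q$. Put $g_\alpha=\prod_{i=0}^{m-1}(X-\alpha^{q^i})\in\F_q[X]$. Then $g_\alpha$ has no root in $\F_q$, and the vector $(\ell(g_\alpha(a)))_{a\in\F_q}$ is $2q^{1-m/2}$-biased.
\end{lemma}

\begin{proof}
For $a\in\F_q$, the value $g_\alpha(a)$ is the norm of $a-\alpha\neq0$. So $\eta(g_\alpha(a))=\eta'(a-\alpha)$, where $\eta'$ is the quadratic character of $\F_{q^m}$. Let $\emptyset\ne T\subseteq\F_q$. By Proposition \ref{pr:weil} over $\F_{q^m}$,
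\[
\Big|\sum_{\alpha\in\F_{q^m}\setminus\F_q}\eta'\Big(\prod_{a\in T}(a-\alpha)\Big)\Big|\le(q-1)q^{m/2}+q\le q^{1+m/2}.
\]
Now divide by $q^m-q\ge q^m/2$.
\end{proof}

A vector of small bias must sometimes have weight very close to half its length. We need a quantitative form of this fact. Its proof uses a Krawtchouk test function, in the spirit of the covering radius bound of Tiet\"av\"ainen \cite{Tie}.

\begin{lemma}\label{lem:window}
Let $L,r,h$ be positive integers with $L\ge4r$ and $rh^2\ge3L$, and let $\zeta\ge0$ be an integer. Put $\Lambda=\sum_{j=0}^{2r-1}\binom Lj$. Suppose that $(x,z)\in\F_2^L\times\F_2^\zeta$ is $\varepsilon$-biased with $\varepsilon<2^{-\zeta}/(4r\Lambda)$. Then, with positive probability,
\[
z=0\quad\text{and}\quad|L-2\,wt(x)|<h.
\]
\end{lemma}

\begin{proof}
See Appendix VIII-A.
\end{proof}

\subsection{Self-orthogonal MDS codes from random polynomials of low degree}

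\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power. Let $n\le q$ and $k\ge1$ satisfy $n-2k\ge\delta(n,q)$, where $\delta(n,q)$ is defined in (\ref{eq:delta}). Then there is a self-orthogonal $[n,k,n-k+1]_q$ GRS code.
\end{theorem}

\begin{proof}
Put $\nu=n^{1/3}$. The hypothesis gives $n\ge10\nu+2$, so $n\ge35$. Thus $\nu>3.2$ and $\log_2q>5$. Define
\[
r=\lceil\nu/2\rceil,\qquad h=\lceil4\nu\rceil,\qquad\zeta=\max\{2n+h-q,0\},\qquad L=2n+h-2\zeta.
\]
Then $L+\zeta\le q$ and $\zeta+(L-h)/2=n$.

Suppose first that $L<4r$. Then $\zeta>0$, so $L=2(q-n)-h$ and $q-n<2r+h/2<10\nu$. Lemma \ref{lem:delete} applied to $(\F_q,-1)$ gives the code.

From now on let $L\ge4r$. Since $3h<12\nu+3\le2n$, we have
\[
rh^2\ge8n\ge3(2n+h)\ge3L.
\]
Put $m=4r+2+\lceil2\zeta/\log_2q\rceil$. Let $g_\alpha$ be the random polynomial of Lemma \ref{lem:bias}, and write $\pi_a=\ell(g_\alpha(a))$.

Fix disjoint sets $Y,Z\subseteq\F_q$ with $|Y|=L$ and $|Z|=\zeta$. Let $A_Y$ be the principal submatrix of $A$ on $Y$. By Lemma \ref{lem:diag}, fix a diagonal matrix $D=\mathrm{diag}(D_a)_{a\in Y}$ such that $A_Y+D$ is invertible. Define $x\in\F_2^Y$ and $z\in\F_2^Z$ by
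\begin{align}
\pi_a+\sum_{b\in Z}A(a,b)+\sum_{b\in Y}A(a,b)x_b&=D_a(1+x_a), && a\in Y,\label{eq:Y}\\
\pi_a+\sum_{b\in Z}A(a,b)+\sum_{b\in Y}A(a,b)x_b&=z_a, && a\in Z.\label{eq:Z}
\end{align}
The system (\ref{eq:Y}) is linear in $x$ with matrix $A_Y+D$. So it determines $x$, and then (\ref{eq:Z}) determines $z$. The same equations recover $(\pi_a)_{a\in Y\cup Z}$ from $(x,z)$. Hence $(x,z)$ is the image of $(\pi_a)_{a\in Y\cup Z}$ under a fixed affine bijection. By Lemma \ref{lem:bias}, $(x,z)$ is $\varepsilon$-biased with
\[
\varepsilon=2q^{1-m/2}\le2q^{-2r}2^{-\zeta}.
\]
Since $4r\le L\le q$ and $r^2\le(2r-1)!$, we have
\[
8r\Lambda\le16r^2\binom L{2r-1}\le16q^{2r-1}<q^{2r}.
\]
Therefore $\varepsilon<2^{-\zeta}/(4r\Lambda)$. By Lemma \ref{lem:window}, there is an $\alpha$ for which $z=0$ and $|L-2\,wt(x)|<h$.

For this $\alpha$, let $S=Z\cup\{a\in Y:x_a=1\}$. Then $|S|=\zeta+wt(x)$, so $n<|S|<n+h$. For $a\in S$, the left-hand side of (\ref{eq:Y}) or (\ref{eq:Z}) equals $\ell(g_\alpha(a)\Delta_S(a))$, and the right-hand side is zero. Thus $(S,g_\alpha)$ is good.

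Finally, we use $4r<2\nu+4$, $h-1<4\nu$ and $2h/\log_2q<1.6\nu+0.4$ to get
\[
\deg g_\alpha+|S|-n\le m+h-1<7.6\nu+7.4+\frac{2\max\{2n-q,0\}}{\log_2q}\le\delta(n,q).
\]
The theorem follows from Lemma \ref{lem:delete}.
\end{proof}

\begin{corollary}\label{cor:almost}
$\mathrm{(i)}$ For each $R<1/2$ there is an $n_0$ such that a self-orthogonal $[n,k]_q$ MDS code exists whenever $q$ is odd, $n_0\le n\le q$ and $1\le k\le Rn$.

$\mathrm{(ii)}$ Among the pairs $(n,k)$ with $2\le2k\le n\le q$, the fraction for which no self-orthogonal $[n,k]_q$ MDS code exists is at most $(1+o(1))/\log_2q$. Among those with $n\le q/2$, it is $O(q^{-2/3})$.
\end{corollary}

\begin{proof}
Part (i) holds because $\delta(n,q)\le10n^{1/3}+2n/\log_2n$. For (ii), there are $q^2/4+O(q)$ pairs in all, and $q^2/16+O(q)$ with $n\le q/2$. For each $n$, Theorem \ref{thm:main} misses at most $\delta(n,q)/2+1$ dimensions. These numbers sum to $q^2/(4\log_2q)+O(q^{4/3})$ over $n\le q$, and to $O(q^{4/3})$ over $n\le q/2$.
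\end{proof}

\begin{example}
Take $n=10^6$. Over every field of odd order $q>2\cdot10^6$, there is a self-orthogonal MDS code of length $n$ and of each dimension $k\le499500$.
\end{example}

\begin{remark}
Equation (\ref{eq:Y}) is modelled on the linear algebra proof of Gallai's theorem on even induced subgraphs, see \cite{Caro}. That theorem needs a symmetric matrix and fails for tournaments \cite{LZ}, which is the case $q\equiv3\pmod4$. Choosing the diagonal freely removes the need for symmetry, and it makes the system solvable for every right-hand side.
\end{remark}

For lengths close to $q$, the exact answer for GRS codes follows from the Weil bound.

\begin{theorem}\label{thm:near}
Let $q-\sqrt q/2\le n\le q$ and $k\ge1$. A self-orthogonal $[n,k]_q$ GRS code exists if and only if $k\le n-(q+1)/2$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{lem:delete} for $(\F_q,-1)$. Conversely, put $e=q-n$, and suppose that $GRS_k(S,v)$ is self-orthogonal with $k\ge n-(q-1)/2$. By Proposition \ref{pr:grs}, there is a good pair $(S,g)$ with $\deg g\le n-2k\le e-1$.

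Let $P=\prod_{b\notin S}(X-b)$, which has degree $e$. Some root of $P$ is not a root of $g$, so $F=-gP$ has a simple root. Since $\Delta_S(a)P(a)=-1$ for $a\in S$, we have $\eta(F(a))=1$ on $S$, while $F$ vanishes off $S$. Proposition \ref{pr:weil} gives $n\le(2e-2)\sqrt q\le q-2\sqrt q$, a contradiction.
\end{proof}

Thus GRS codes need $n-2k>\lfloor\sqrt q/2\rfloor$ at the length $n=q-\lfloor\sqrt q/2\rfloor$. For large $q$ this exceeds $10n^{1/3}$, so the second term of (\ref{eq:delta}) cannot be omitted.

\section{Self-dual MDS codes from binary quadratic residue codes}

In this section $q\equiv\pm1\pmod8$. Let $\Omega=\F_q\cup\{\infty\}$, and put $w_a=(a,1)$ for $a\in\F_q$ and $w_\infty=(1,0)$. Extend the function $A$ to $\Omega\times\Omega$ by $A(a,b)=\ell(\det(w_a,w_b))$ for $a\ne b$, and $A(a,a)=0$. The symbol $A$ alone still denotes the $q\times q$ matrix. For $S\subseteq\Omega$, put $y_S(a)=\sum_{b\in S}A(a,b)$. Note that $y_S(\infty)=0$. Define the binary linear code
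\[
\cQ=\{S\subseteq\Omega:\ |S|\text{ is even and }y_S=0\text{ on }\Omega\}.
\]
This is an extended generalized quadratic residue code \cite{LM}.

\subsection{Some lemmas}
The first lemma gathers classical properties of $\cQ$ and its link with GRS codes. We include the proof to fix the conventions.

\begin{lemma}\label{lem:qr}
$\mathrm{(i)}$ $\cQ$ contains $\Omega$ and is invariant under $PSL_2(q)$.

$\mathrm{(ii)}$ If $\cQ$ has a word of weight $n$ with $0<n\le q$, then there is a self-dual $[n,n/2]_q$ GRS code.

$\mathrm{(iii)}$ If $q\equiv7\pmod8$, then $\cQ=\cQ^\perp$ and all weights of $\cQ$ are divisible by $4$.

$\mathrm{(iv)}$ If $q\equiv1\pmod8$, then $A^2=A$ and $\dim\ker A=(q+1)/2$. Deleting the coordinate $\infty$ maps $\cQ$ bijectively onto $\ker A$.

$\mathrm{(v)}$ The minimum distance of $\cQ^\perp$ is at least $\sqrt q$.
\end{lemma}

\begin{proof}
(i) For $a\in\F_q$ we have $y_\Omega(a)=\frac{q-1}2+\ell(-1)=0$ in $\F_2$. Let $\gamma\in SL_2(q)$, and write $\gamma w_a=\lambda_aw_{\gamma a}$. Then $A(\gamma a,\gamma b)=A(a,b)+\ell(\lambda_a)+\ell(\lambda_b)$ for $a\ne b$. If $|S|$ is even, it follows that
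\[
y_{\gamma S}(\gamma a)=y_S(a)+\sum_{b\in S}\ell(\lambda_b),
\]
both for $a\in S$ and for $a\notin S$. So for $S\in\cQ$ the function $y_{\gamma S}$ is constant, and it vanishes at $\infty$. Hence $\gamma S\in\cQ$. In particular, $\cQ$ is spanned by $\Omega$ and the even-weight vectors of $\ker A$.

(ii) By (i), we may assume that the word $S$ avoids $\infty$. Then $(S,1)$ is good, and Lemma \ref{lem:delete} applies with $k=n/2$.

(iii) By Proposition \ref{pr:paley}, over $\F_2$ we have $A^T=A+I+J$ and $AA^T=AJ=JA=J$. Therefore $A^2=A(A^T+I+J)=A$, and all vectors of $\ker A$ have even weight. For $x,x'\in\ker A$ we get $x\cdot x'=x^T(A+A^T)x'=0$. So $\cQ$ is self-orthogonal. Since $A$ is idempotent,
\[
\dim\ker A=\mathrm{rank}(I+A)=\mathrm{rank}(A^T+J)\ge q-\dim\ker A-1.
\]
Thus $\dim\cQ\ge(q+1)/2$, and $\cQ$ is self-dual. If $S\in\cQ$ avoids $\infty$, then $\binom{|S|}2\equiv\sum_{a\in S}y_S(a)\equiv0\pmod2$, so $4$ divides $|S|$. By (i), this holds for all words.

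(iv) Proposition \ref{pr:paley} gives $A^2=A$ and $AJ=JA=0$ over $\F_2$. Multiplying the indices by a non-square turns $A$ into $A'=A+I+J$. So $A$ and $A'$ are orthogonal idempotents of equal rank. Their sum $I+J$ has rank $q-1$, whence $\mathrm{rank}\,A=(q-1)/2$. The last claim follows from the end of the proof of (i), since $\one\in\ker A$ has odd weight.

(v) Let $T\in\cQ^\perp$ with $T\ne\emptyset,\Omega$. By (i), we may assume that $\infty\notin T$. If $q\equiv7\pmod8$, then $AT=0$. If $q\equiv1\pmod8$, then $T$ lies in $(\ker A)^\perp=\mathrm{im}\,A$, so $AT=T$. In both cases $\eta(\prod_{b\in T}(a-b))=1$ for all $a\in\F_q\setminus T$. Proposition \ref{pr:weil} gives $q-|T|\le(|T|-1)\sqrt q$, that is, $|T|\ge\sqrt q$.
\end{proof}

By Lemma \ref{lem:qr}(ii), it remains to find many weights of $\cQ$. We use an involution $\sigma$ of the coordinates. Its orbits of size two are called \emph{pairs}. For a pair $f=\{a,\sigma a\}$ and a binary vector $x$, put $c_f(x)=x_a+x_{\sigma a}$. The idea is that adding a union of pairs to $x$ does not change the weight of $x$ on any pair with $c_f(x)=1$.

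\begin{lemma}\label{lem:weights}
Let $M$ be sufficiently large. Let $C$ be a binary linear code of length $M$, with dual distance at least $\sqrt{M-1}$, that is invariant under an involution $\sigma$. Let $\cA$ and $\cB$ be disjoint sets of pairs such that:
\begin{itemize}
\item[(a)] the map $x\mapsto(c_f(x))_{f\in\cB}$ sends $C$ onto $\F_2^{\cB}$;
\item[(b)] for each $\cA'\subseteq\cA$ there is $\cB'\subseteq\cB$ such that the union of the pairs in $\cA'\cup\cB'$ is a word of $C$.
\end{itemize}
Then there is an integer $w$ such that $C$ has a word of weight $n$ for every $n\equiv w\pmod4$ with
\[
|n-M/2|\le|\cA|/2-7\sqrt M\ln M.
\]
\end{lemma}

\begin{proof}
See Appendix VIII-B.
\end{proof}

\begin{lemma}\label{lem:pairs}
The code $\cQ$ has an involution $\sigma$ and sets $\cA,\cB$ satisfying (a) and (b), with $|\cA|\ge(q+1)/4$ if $q\equiv7\pmod8$, and $|\cA|\ge(q-1)/8$ if $q\equiv1\pmod8$.
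\end{lemma}

\begin{proof}
Given $\sigma\in PSL_2(q)$ of order two, let $N$ be the number of pairs. Consider two codes whose coordinates are the pairs. The first is $\cD_1=\{(c_f(x))_f:x\in\cQ\}$. The second, $\cD_2$, consists of the sets of pairs whose union lies in $\cQ$. Since $x+\sigma x\in\cQ$ for $x\in\cQ$, we have $\cD_1\subseteq\cD_2$.

Let $q\equiv7\pmod8$, and take $\sigma(a)=-1/a$. It has no fixed point, so $N=(q+1)/2$. A set of pairs is orthogonal to $\cD_1$ exactly when its union is orthogonal to $\cQ$. As $\cQ$ is self-dual, $\cD_1^\perp=\cD_2$, and so $\dim\cD_1\le N/2$. Let $\cB$ be an information set of $\cD_1$. Its complement $\cA$ is an information set of $\cD_2$, and $|\cA|\ge N/2$. This gives (a) and (b).

Now let $q\equiv1\pmod8$, and take $\sigma(a)=-a$, so that $N=(q-1)/2$. Let $z\in\ker A$ be a union of pairs, and write $z=u+\sigma u$ with $u\in\F_2^{\F_q}$. The matrix $A$ is idempotent and commutes with $\sigma$. So $x=(I+A)u$ lies in $\ker A$, and $x+\sigma x=z$. By Lemma \ref{lem:qr}(iv), it follows that $\cD_1=\cD_2$. Call this code $\cD$.

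On $\ker A$, the map $x\mapsto x+\sigma x$ has image of dimension $\dim\cD$. Its kernel is spanned by this image and $\one$. Hence $2\dim\cD+1=(q+1)/2$, that is, $\dim\cD=N/2$.

Multiplication by the nonzero squares preserves $\cD$. It has two orbits $O_1,O_2$ on the pairs, each of size $N/2$. For any code, the function $|X|-2\rho(X)$ is supermodular, so its maximizers are closed under union. Its largest maximizer is therefore invariant under all automorphisms of the code. Thus the hypothesis of Proposition \ref{pr:edmonds} need only be checked on invariant sets. There are two cases.
\begin{itemize}
\item If $\rho(O_1)\ge N/4$ and $\rho(O_2)\ge N/4$, the hypothesis holds for $\cD$. Put $Y=O_1\cup O_2$ and $\cD'=\cD$.
\item Otherwise, say $\rho(O_2)<N/4$. Put $Y=O_1$, and let $\cD'$ be the subcode of $\cD$ supported on $Y$. Then $\dim\cD'>N/4=|Y|/2$, and the group is transitive on $Y$. So the hypothesis holds for $\cD'$.
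\end{itemize}
In both cases $Y$ is a disjoint union of sets $\cA$ and $\cB$ that are independent for $\cD'$, with $|\cA|\ge|Y|/2\ge N/4$. Since $\cD'\subseteq\cD_1=\cD_2$, conditions (a) and (b) hold.
\end{proof}

\subsection{Self-dual MDS codes of all admissible lengths in an interval}

\begin{theorem}\label{thm:sd}
Let $q\equiv\pm1\pmod8$ be a sufficiently large prime power. Put $\kappa=1/8$ if $q\equiv7\pmod8$, and $\kappa=1/16$ if $q\equiv1\pmod8$. Suppose that
\[
\Big|n-\frac{q+1}2\Big|\le\kappa q-8\sqrt q\ln q.
\]
Then a self-dual MDS code of length $n$ over $\F_q$ exists if and only if $n$ is admissible.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{pr:witt}. By Lemmas \ref{lem:qr}(v), \ref{lem:weights} and \ref{lem:pairs} with $M=q+1$, the code $\cQ$ has words of all weights $n\equiv w\pmod4$ in the stated interval, for some $w$.

If $q\equiv7\pmod8$, then $w\equiv0\pmod4$ by Lemma \ref{lem:qr}(iii). So we obtain exactly the admissible lengths in the interval.

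If $q\equiv1\pmod8$, then $w$ is even. Adding $\Omega$ to a word replaces its weight $n$ by $q+1-n$. This preserves the interval, and it exchanges the two even classes modulo $4$ because $q+1\equiv2\pmod4$. So all even weights in the interval occur.

Lemma \ref{lem:qr}(ii) completes the proof.
\end{proof}

\section{Comparison}

We compare our theorems with the earlier results known to us.
\begin{itemize}
\item Huang and Liu \cite{HL} treat self-orthogonal MDS codes of lengths dividing $q-1$, $q$ or $q+1$, and some further lengths. On those divisors their results are sharper than Theorem \ref{thm:main}. Theorem \ref{thm:main} has no arithmetic hypothesis on $n$ or on the odd prime power $q$.
\item Shortening the self-dual MDS code of length $q+1$ from \cite{GG} gives the dimensions $k\le n-(q+1)/2$. This covers about half of the pairs $(n,k)$, and none with $n\le q/2$. Corollary \ref{cor:almost} covers almost all pairs.
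\item For self-dual MDS codes over fields without special structure, Jin and Xing \cite{JX} reach lengths of order $\log q$ when $q\equiv1\pmod4$. Li and Zhou \cite{LZ} reach lengths $o(q^{1/4})$ for all odd $q$. They also obtain many even induced subgraphs of linear size in Paley graphs, and describe the even-even partitions through $\ker A$, but the sizes are not prescribed. Theorem \ref{thm:sd} prescribes the length. It covers asymptotically one quarter of all admissible lengths up to $q+1$ when $q\equiv7\pmod8$, and one eighth when $q\equiv1\pmod8$.
\item The coset constructions in \cite{JX,FF,ZF,WZL} are explicit and give many lengths when $q$ is a square. Theorem \ref{thm:sd} is not explicit, and its main interest is for nonsquare $q$, in particular for prime fields.
\item The codes in \cite{WWFL} may be much longer than $q$, and many of their weight distributions are determined. Our codes have length at most $q$. They and their duals are optimal, and the dual distance $k+1$ may be close to $n/2$.
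\end{itemize}

\section{Applications to self-dual codes and hulls}

\begin{theorem}\label{thm:app}
Let $q$ be an odd prime power and $n\le q$.

$\mathrm{(i)}$ If $n$ is admissible, there is a self-dual $[n,n/2,d]_q$ code with $d>(n-\delta(n,q))/2$. In particular, $d>n/2-5n^{1/3}$ when $n\le q/2$.

$\mathrm{(ii)}$ If $k\ge1$ and $n-2k\ge\delta(n,q)$, then for every $0\le j\le k$ there is an $[n,k]_q$ MDS code $C$ with $\dim(C\cap C^\perp)=j$.
\end{theorem}

\begin{proof}
(i) Put $k=\lfloor(n-\delta(n,q))/2\rfloor$. If $k\le0$, any self-dual code will do. Otherwise, let $C$ be the code of Theorem \ref{thm:main}. By Proposition \ref{pr:witt}, there is a self-dual code $C'$ with $C\subseteq C'\subseteq C^\perp$. As $C^\perp$ is MDS of minimum distance $k+1$, we get $d(C')\ge k+1$.

(ii) We use the usual scaling argument, see \cite{CMTQP}. Take a systematic generator matrix of the code of Theorem \ref{thm:main}. Multiply its first $k-j$ columns by an element $\lambda\in\F_q^*$ with $\lambda^2\ne1$, which exists since $q\ge35$. The new matrix $G$ generates an MDS code $C$, and $GG^T$ is diagonal of rank $k-j$. Hence $\dim(C\cap C^\perp)=j$.
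\end{proof}

For $n\le q/2$, the codes in (i) are within $5n^{1/3}+1$ of the Singleton bound. The Gilbert--Varshamov argument only gives a gap of order $n/\log q$.

\section{Conclusion}

We studied the existence of self-orthogonal MDS codes over fields of odd order.

(1) For every such field and every $n\le q$, these codes exist whenever $n-2k\ge\delta(n,q)$. This accounts for almost all parameters. For $n\le q/2$ it determines the largest possible dimension to within $5n^{1/3}+1$.

(2) For large $q\equiv\pm1\pmod8$, self-dual MDS codes exist for all admissible lengths in an interval of linear size around $q/2$.

(3) Several questions remain. We could not remove the loss $5n^{1/3}$ for all $n\le q/2$. The proof of Theorem \ref{thm:sd} does not apply when $q\equiv\pm3\pmod8$. For GRS codes, the largest gap $n-2k$ forced at some length $n\le q$ lies between the orders $\sqrt q$ and $q/\log q$, and its true order is not known to us.

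\section{Appendix}

\subsection{The proof of Lemma \ref{lem:window}}

Let $\E_0$ denote the mean under the uniform distribution. For a real function $F$ on a binary space, let $\|F\|$ be the sum of the absolute values of its coefficients in the basis of characters. This norm is submultiplicative, and an $\varepsilon$-biased distribution satisfies $|\E F-\E_0F|\le\varepsilon\|F\|$.

On $\F_2^L$, define
\[
s(x)=\sum_{i=1}^L(-1)^{x_i}=L-2\,wt(x),\qquad p_j(x)=\binom Lj^{-1/2}\sum_{wt(u)=j}(-1)^{u\cdot x}.
\]
The functions $p_j$ are orthonormal under $\E_0$, and
\[
s\,p_j=b_{j+1}p_{j+1}+b_jp_{j-1},\qquad b_j=\sqrt{j(L-j+1)},
\]
where the second term is absent for $j=0$.

Put $\gamma_0=1$ and $\gamma_{j+1}=\gamma_jb_{2j+1}/b_{2j+2}$ for $0\le j\le r-2$. Since $L\ge4r$, we have $b_1\le\dots\le b_{2r}$, so the numbers $\gamma_j$ are nonincreasing. Define
\[
R=\sum_{j=0}^{r-1}(-1)^j(r-j)\gamma_j\,p_{2j}.
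\]
The recurrence gives
\[
sR=\sum_{j=0}^{r-1}(-1)^j\gamma_jb_{2j+1}\,p_{2j+1}.
\]
Let $U=\E_0R^2$, $V=\E_0(sR)^2$ and $\Gamma=\sum_j\gamma_j^2$. The sequence $(r-j)^2$ decreases and the sequence $2j+1$ increases. By Chebyshev's sum inequality,
\[
U=\sum_{j}(r-j)^2\gamma_j^2\ge\frac{(r+1)(2r+1)}6\,\Gamma,\qquad V\le L\sum_j(2j+1)\gamma_j^2\le Lr\Gamma.
\]
Using $3L\le rh^2$, we obtain
\[
V\le\frac{2r^2}{(r+1)(2r+1)}\,h^2U\le\Big(1-\frac1{2r}\Big)h^2U.
\]

Now put $f=(h^2-s^2)R^2$. Then $\E_0f=h^2U-V\ge h^2U/(2r)$. Each of $R$ and $sR$ involves at most $\Lambda$ characters. By the Cauchy--Schwarz inequality, $\|R\|^2\le\Lambda U$ and $\|sR\|^2\le\Lambda V$. Hence $\|f\|\le2\Lambda h^2U$.

Let $F(x,z)=f(x)$ if $z=0$, and $F(x,z)=0$ otherwise. The indicator function of $z=0$ has mean $2^{-\zeta}$ and norm $1$. Therefore
\[
\E F\ge2^{-\zeta}\,\frac{h^2U}{2r}-2\varepsilon\Lambda h^2U>0.
\]
So $F>0$ with positive probability, and $F(x,z)>0$ forces $z=0$ and $|s(x)|<h$. $\hfill\blacksquare$

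\subsection{The proof of Lemma \ref{lem:weights}}

We first record a consequence of Proposition \ref{pr:efin}.

\emph{Claim.} A binary linear code of length $p$ and codimension at most $r$ has a word of every even weight $j$ with $r<j\le p-r-1$.

Indeed, the subcode supported on any $j+r+1$ coordinates has dimension at least $j+1$. Since $j+r+1\le2j$, we can pad it with zeros to length $2j$ and apply Proposition \ref{pr:efin} with $2t=j$.

Next we choose a random codeword. Put $\theta=2\ln M/\sqrt M$. Choose independent bits $\beta_f$, $f\in\cB$, each equal to $0$ with probability $\theta$. Then choose $x$ uniformly among the words of $C$ with $c_f(x)=\beta_f$ for all $f\in\cB$. Such words exist by (a).

Let $\Phi$ be a nonempty set of at most four coordinates, disjoint from the pairs in $\cB$, and let $\varphi(x)=\sum_{a\in\Phi}x_a$. We show that
\begin{equation}\label{eq:phi}
|\E(-1)^{\varphi(x)}|\le1/M.
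\end{equation}
If $\varphi$ does not agree on $C$ with a linear combination of the $c_f$, $f\in\cB$, then the expectation is zero. Otherwise $\varphi=\sum_{f\in\mathcal F}c_f$ on $C$ for some $\mathcal F\subseteq\cB$. Then $\Phi$ together with the pairs in $\mathcal F$ is a nonzero word of $C^\perp$. So $2|\mathcal F|\ge\sqrt{M-1}-4\ge\sqrt M/2$, and the expectation has absolute value
\[
(1-2\theta)^{|\mathcal F|}\le e^{-\theta\sqrt M/2}=1/M.
\]
This proves (\ref{eq:phi}).

Let $\Omega'$ be the set of coordinates lying in no pair of $\cA\cup\cB$. Define
\[
s_1=\sum_{f\in\cA}(-1)^{c_f(x)},\qquad s_2=\sum_{a\in\Omega'}(-1)^{x_a},\qquad\cB_0=\{f\in\cB:c_f(x)=0\},\qquad r=|\cB_0|.
\]
By (\ref{eq:phi}), we have $\E s_1^2\le2M$ and $\E s_2^2\le2M$. Also $\E r\le\sqrt M\ln M$. By Markov's inequality, each of the events $|s_i|>3\sqrt M$ has probability at most $2/9$, and the event $r>2\sqrt M\ln M$ has probability at most $1/2$. So we can fix a word $x\in C$ with
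\[
|s_1|\le3\sqrt M,\qquad|s_2|\le3\sqrt M,\qquad r\le2\sqrt M\ln M.
\]

Let $P=\{f\in\cA:c_f(x)=0\}$, so that $|P|=(|\cA|+s_1)/2$. By (b), we can add a union of pairs from $\cA\cup\cB$ to $x$ so that $x$ vanishes on every pair of $P$. This changes neither the values $c_f(x)$ nor the coordinates in $\Omega'$. Let $w$ be the weight of the new word $x$.

The word $x$ has weight $(|\Omega'|-s_2)/2$ on $\Omega'$. It has weight one on each pair of $(\cA\setminus P)\cup(\cB\setminus\cB_0)$, and weight $0$ or $2$ on each pair of $\cB_0$. Since $M/2=|\Omega'|/2+|\cA|+|\cB|$, we get
\begin{equation}\label{eq:w}
\big|w-(M/2-|P|)\big|\le r+\tfrac32\sqrt M.
\end{equation}

In (b), we may take $\cB'$ to depend linearly on $\cA'$, by choosing it on singletons. The sets $\cA'\subseteq P$ with $\cB'\cap\cB_0=\emptyset$ then form a linear code of length $|P|$ and codimension at most $r$. By the Claim, this code contains a set $\cA'$ of size $j$ for each even $j$ with $r<j\le|P|-r-1$.

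Add the union of the pairs in $\cA'\cup\cB'$ to $x$. Each pair of $\cA'$ gains weight two, and each pair of $\cB'$ keeps weight one. So $C$ has a word of weight $w+2j$. By (\ref{eq:w}), these weights include every $n\equiv w\pmod4$ with
\[
|n-M/2|\le|P|-3r-\tfrac32\sqrt M-2.
\]
The right-hand side is at least $|\cA|/2-6\sqrt M\ln M-3\sqrt M-2$, which exceeds $|\cA|/2-7\sqrt M\ln M$ for large $M$. $\hfill\blacksquare$

\end{document}
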